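\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\kk}{\mathds{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
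\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Right ideals of simple $\ZZ$-graded domains]{Simple $\ZZ$-graded domains whose right ideals need arbitrarily many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stafford proved in 1976 that every right ideal of a simple right noetherian ring of Krull dimension $d$ is generated by $d+1$ elements. For the Weyl algebras two elements suffice. We show that no uniform bound holds in general: for every $d$ there is a simple right noetherian domain of Krull dimension $d$ with a right ideal that needs at least $d$ generators. These rings attain Stafford's bound for torsion modules exactly. We also construct a simple right noetherian $\ZZ$-graded domain of infinite stable range whose right ideals need arbitrarily many generators. The examples have finite center, and the chain condition is obtained on the right only.
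\end{abstract}

\maketitle

\section{Introduction}

Fix a prime power $q$ and let $\kk$ be the field with $q$ elements. Modules are right modules, and $\Kdim$ denotes right Krull dimension in the sense of Gabriel and Rentschler. We write $\mu(M)$ for the least number of generators of a module $M$, and $\sr(A)$ for the stable range of a ring $A$.

In a commutative noetherian ring of large dimension, Krull's height theorem produces ideals which need many generators. A simple ring has no nonzero primes to which such an argument could apply, and the general results about simple rings are upper bounds.

\begin{theorem*}[Stafford, {\cite[Theorem 1.3, Corollary 1.5]{St76}, \cite[Theorem 2.4]{St77}}]
Let $A$ be a simple right noetherian ring with $\Kdim A=d<\infty$. Then $\mu(I)\le d+1$ for every right ideal $I$, and $\sr(A)\le d+1$. If $M$ is a finitely generated module with $\Kdim M<d$, then $\mu(M)\le \Kdim M+1$.
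\end{theorem*}

In the classical examples, the Krull dimension turns out to be irrelevant. Over the Weyl algebra $A_n$ in characteristic zero, which has Krull dimension $n$, Stafford showed that every right ideal has two generators and that the stable range is two \cite{St78}. His conjecture that finitely generated torsion $A_n$-modules are cyclic was recently proved by Albert, Moser and Philipp \cite{AMP}. Bounds independent of the dimension hold for other rings of differential operators as well \cite{CH,CL}; see \cite{Bellamy} for a survey. It is a long-standing question whether two generators suffice for every right ideal of a simple noetherian ring \cite[Appendix, Question 19]{GW}.

This question was one motivation for Bell and Rogalski's study of simple $\ZZ$-graded rings \cite{BR}. In Gelfand--Kirillov dimension two, the domains they classify are Morita equivalent to generalized Weyl algebras, and Ferraro, Gaddis and Won identified their graded modules with sheaves on a one-dimensional quotient stack \cite{FGW}. These rings have Krull dimension one, so Stafford's theorem already gives two generators. Here we construct a simple $\ZZ$-graded domain whose modules are governed by commutative geometry of arbitrarily large dimension, in such a way that the height theorem still applies to them.

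\begin{theorem*}[Theorem~\ref{thm.unbounded}]
There is a simple right noetherian $\ZZ$-graded domain $A=\bigoplus_{i\in\ZZ}A_i$, with center $\kk$ and with $A_i\neq0$ for all $i$, such that:
\begin{enumerate}
\item for every $d$, some graded right ideal of $A$ cannot be generated by fewer than $d$ elements, homogeneous or not;
\item for every $d\ge1$, some torsion module $M$ has $\mu(M)=d$;
\item $A$ has infinite stable range.
\end{enumerate}
\end{theorem*}

In finite Krull dimension, the same construction shows that all three bounds in Stafford's theorem have the correct order of growth.

\begin{theorem*}[Theorem~\ref{thm.finite}]
For every $d\ge1$ there is a simple right noetherian domain $B$ with center $\kk$ and $\Kdim B=d$ such that:
\begin{enumerate}
\item some right ideal $I$ has $\mu(I)\ge d$;
\item some torsion module $M$ has $\Kdim M=d-1$ and $\mu(M)=d$;
\item $\sr(B)\ge\lfloor d/2\r\rfloor$ if $d\ge8$.
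\end{enumerate}
\end{theorem*}

Thus the bound for torsion modules is attained in every dimension, and the bound for right ideals is within one of the truth. To our knowledge, these are the first simple right noetherian rings in which a right ideal needs more than two generators.

The results answer the two-generator question negatively for simple right noetherian rings, which is the generality of Stafford's theorem. They do not settle it for rings that are noetherian on both sides, which is the form in which it is posed in \cite{GW}. Remark~\ref{rem.left} shows where the argument fails on the left. The construction also relies on positive characteristic.

The proof has two parts. In Section~\ref{sec.simple}, we show that a suitable non-noetherian ring $\Lambda$ contains a simple right noetherian domain which sees all of its torsion modules. This domain is the intersection of $\Lambda$ with a division ring, which is obtained by lifting one of Cohn's free fields from a residue division ring. The idea of intersecting with a well-chosen field is borrowed from commutative algebra; see for instance \cite{Heitmann}.

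In Sections~\ref{sec.frob} and~\ref{sec.gen}, we take $\Lambda$ to be a ring of Laurent series in the Frobenius operator, with coefficients coming from a power series ring $R$. The Frobenius map is additive and does not change zero sets. As a result, radical ideals of $R$ give $\Lambda$-modules, and generating such a module amounts to generating the ideal up to radical. This observation is familiar from the correspondence between Frobenius modules and \'etale sheaves \cite{BP,BhL}. Over a field, rings twisted by the Frobenius map were used to build simple domains by Cozzens \cite{Cozzens}.

\section{Preliminaries}
\label{sec.prelim}

This section collects the facts about Krull dimension, stable range and free fields that are needed later.

\subsection{Torsion modules, Krull dimension and stable range}

Let $\cS$ be a multiplicatively closed subset of a ring $\Lambda$. A module is \emph{$\cS$-torsion} if each of its elements is killed by an element of $\cS$. Any finitely many of its elements are then killed by a single element of $\cS$. The set $\cS$ is right Ore exactly when $\Lambda/c\Lambda$ is $\cS$-torsion for all $c\in\cS$. Over a domain, \emph{torsion} refers to the set of all nonzero elements.

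If $B$ is a right noetherian domain, then by \cite[6.3.9, 6.3.10]{MR}
\begin{equation}\label{eq.kdim}
\Kdim B=\sup\{\Kdim(B/aB)+1 \mid 0\ne a\in B\}.
\end{equation}
In particular, $\Kdim M<\Kdim B$ for every finitely generated torsion module $M$.

We have $\sr(B)\le r$ if, whenever $s\ge r$ and $\sum_{i=0}^s a_iB=B$, there are $b_i\in B$ with $\sum_{i=1}^s(a_i+a_0b_i)B=B$.

\begin{lemma}\label{lem.sr}
Suppose $\sr(B)\le r$, and let $g_0,\dots,g_r$ generate a cyclic $B$-module $C$. Then there are $b_i\in B$ such that the elements $g_i+g_0b_i$, $1\le i\le r$, generate $C$.
\end{lemma}

\begin{proof}
Write $C=B/J$ and lift $g_i$ to $a_i\in B$. There is $j\in J$ with $jB+\sum a_iB=B$. By the case $s=r+1$ of the definition, we may change the lifts so that $\sum a_iB=B$. Now apply the case $s=r$.
\end{proof}

\subsection{Free fields}

Let $\kk\langle Y\rangle$ be the free algebra on a set $Y=\{Y_\omega\}_{\omega\in\Omega}$. An $n\times n$ matrix over $\kk\langle Y\rangle$ is \emph{full} if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix.

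\begin{theorem}[Cohn, {\cite[Section 7.5]{Cohn}}]\label{thm.cohn}
The ring obtained from $\kk\langle Y\rangle$ by universally inverting all full matrices is a division ring, called the \emph{free field} on $Y$.
\end{theorem}

\begin{definition}
A family $(y_\omega)_{\omega\in\Omega}$ in a nonzero $\kk$-algebra $L$ is \emph{rationally free} if the substitution $Y_\omega\mapsto y_\omega$ sends every full matrix to an invertible matrix over $L$.
\end{definition}

By Theorem~\ref{thm.cohn}, such a substitution extends to an embedding of the free field in $L$. Since a square matrix is invertible as soon as it is invertible modulo the Jacobson radical, we have the following.

\begin{lemma}\label{lem.lift}
A family in a local $\kk$-algebra is rationally free if its image in the residue division ring is rationally free. \qed
\end{lemma}

The next lemma is well known. We include the descent to the finite field $\kk$.

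\begin{lemma}\label{lem.matrices}
Let $\ell$ be a full matrix over $\kk\langle Y_1,\dots,Y_s\rangle$. Then $\ell(X_1,\dots,X_s)$ is invertible for some $m\ge1$ and some $X_i\in M_m(\kk)$.
\end{lemma}

\begin{proof}
After adding an identity block and applying elementary row and column operations, we may assume that $\ell=\ell_0+\sum\ell_iY_i$ with $\ell_i\in M_n(\kk)$. For a subspace $U\subseteq\overline{\kk}^{\,n}$, put $\delta(U)=\dim U-\dim\sum_{i=0}^s\ell_iU$.

We have $\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U')$, so there is a unique largest subspace $U$ on which $\delta$ is maximal. It is Galois invariant, and therefore defined over $\kk$. If $\delta(U)>0$, then over the free field $\ell$ maps the span of $U$ into a space of smaller dimension, contradicting Theorem~\ref{thm.cohn}. Hence $\delta\le0$ on all subspaces.

By King's criterion \cite{King} and the description of semi-invariants of quivers as determinants \cite{DW,DZ}, the condition $\delta\le0$ holds if and only if $\sum_{i=0}^s\ell_i\otimes X_i$ is invertible for some square matrices $X_0,\dots,X_s$ over $\overline{\kk}$; see also \cite{IQS}. Invertibility is an open condition, so we may take $X_0$ to be invertible, and then to be the identity. The entries of the $X_i$ lie in a finite extension of $\kk$. Replacing this extension by its regular representation over $\kk$ completes the proof.
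\end{proof}

\subsection{Twisted Laurent series}

For a perfect field $K\supseteq\kk$, let $K((\tau))$ be the division ring of series $\sum_{n\ge n_0}\tau^n\gamma_n$ with $\gamma_n\in K$, where
\[
\gamma\tau=\tau\gamma^q\qquad(\gamma\in K).
\]
If $R$ is a subring of $K$, then the series $\sum_{n\ge0}\tau^n\gamma_n$ with all $\gamma_n\in R$ form a subring $R[[\tau]]$.

Let $\fc$ be the cardinality of the continuum. For the rest of the paper, $F$ is an algebraically closed field of transcendence degree $\fc$ over $\kk$, and
\[
E=F((\tau)).
\]
Both $F$ and $E$ have cardinality $\fc$. The following result is in the spirit of Chiba's work on free fields in complete division rings \cite{Chiba}.

\begin{proposition}\label{prop.free}
The division ring $E$ contains a rationally free family of cardinality $\fc$.
\end{proposition}

\begin{proof}
Let $|\Omega|=\fc$. Choose elements $\theta_{\omega,n}\in F$, for $\omega\in\Omega$ and $n\ge0$, which are algebraically independent over $\kk$, and put $\xi_\omega=\sum_{n\ge0}\tau^n\theta_{\omega,n}$. Let $\ell$ be a full $r\times r$ matrix. We must show that $\ell(\xi)$ is invertible.

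We first find one substitution for which $\ell$ is invertible over $E$. Choose matrices $X_\omega\in M_m(\kk)$ as in Lemma~\ref{lem.matrices}, and let $\kk'\subset F$ be the field with $q^m$ elements. The action of $\kk'[\tau]$ on $\kk'$ in which $\tau$ acts as the $q$th power map identifies $\kk'[\tau]/(\tau^m-1)$ with $M_m(\kk)$. Lift $X_\omega$ to $\eta_\omega\in\kk'[\tau]$. The module $\kk'[\tau]^r$ is free of finite rank over the central subring $\kk[\tau^m]$. Left multiplication by $\ell(\eta)$ on this module is bijective modulo $\tau^m-1$, so its determinant over $\kk[\tau^m]$ is nonzero. Thus $\ell(\eta)$ is invertible over $\kk'[\tau]\otimes_{\kk[\tau^m]}\kk(\tau^m)\subseteq E$.

For an $r\times r$ matrix $L$ over $F[[\tau]]$, let $\kappa_N(L)$ be the dimension of the kernel of left multiplication by $L$ on the right $F$-vector space $(F[[\tau]]/\tau^NF[[\tau]])^r$. Suppose $L$ is invertible over $E$, and choose $e$ so that $\tau^eL^{-1}$ has entries in $F[[\tau]]$. Then $\kappa_N(L)\le er$ for all $N$. If instead $L$ is singular, then $Lw=0$ for some $w\in F[[\tau]]^r$ not divisible by $\tau$. The vectors $w,w\tau,\dots,w\tau^{N-1}$ then show that $\kappa_N(L)\ge N$. Hence $L$ is invertible over $E$ if and only if $\kappa_N(L)$ is bounded.

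In the basis given by the powers of $\tau$, the matrix which computes $\kappa_N(\ell(\xi))$ has entries in the polynomial ring $\kk[\theta_{\omega,n}]$. Specializing $\theta_{\omega,n}$ to the $n$th coefficient of $\eta_\omega$ commutes with taking $q$th powers, so it produces the matrix which computes $\kappa_N(\ell(\eta))$. Rank cannot increase under specialization. Therefore $\kappa_N(\ell(\xi))\le\kappa_N(\ell(\eta))$, and the right side is bounded.
\end{proof}

\section{A construction of simple right noetherian domains}
\label{sec.simple}

Throughout this section we assume the following.

\begin{hypothesis}\label{hyp}
Let $\Lambda$ be a $\kk$-algebra of cardinality $\fc$ which contains $E$. Let $a\mapsto\bar a$ be a ring homomorphism $\Lambda\to E$ which is the identity on $E$, and put $\cS=\{c\in\Lambda\mid\bar c\ne0\}$. Assume that:
\begin{enumerate}
\item $\cS$ is a right Ore set of regular elements;
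\item for every $c\in\cS$, the module $\Lambda/c\Lambda$ is noetherian;
\item for every $c\in\cS$, we have $\Lambda c\Lambda=\Lambda$;
\item $\bigcap_{c\in\cS}c\Lambda=0$, and the center of $\Lambda$ is $\kk$.
\end{enumerate}
\end{hypothesis}

The map $a\mapsto\bar a$ extends to the localization $\Lambda_\cS\supseteq\Lambda$. If a fraction $bc^{-1}$ has nonzero image, then $b\in\cS$, so the fraction is a unit. Thus $\Lambda_\cS$ is a local ring with residue division ring $E$.

By Proposition~\ref{prop.free}, we may choose a rationally free family in $E$ consisting of an element $t$ and elements $\xi_{b,c}$ indexed by $(b,c)\in\Lambda\times\cS$. Define
\[
y_{b,c}=b+c\,\bar c^{\,-1}(\xi_{b,c}-\bar b)\ \in\ b+c\Lambda .
\]
Then $\bar y_{b,c}=\xi_{b,c}$. By Lemma~\ref{lem.lift}, $t$ and the $y_{b,c}$ form a rationally free family in $\Lambda_\cS$, so they generate a copy $\cQ\subseteq\Lambda_\cS$ of the free field. Let $D$ be the division subalgebra of $\cQ$ generated by all of the conjugates $t^iy_{b,c}t^{-i}$ with $i\in\ZZ$. Define
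\begin{equation}\label{eq.defA}
B=D\cap\Lambda,\qquad A=\sum_{i\in\ZZ}Bt^i.
\end{equation}
Since $t$ is a unit of $\Lambda$ which normalizes $D$, these are rings with $B\subseteq A\subseteq\cQ\cap\Lambda$. In particular, they are domains.

\begin{lemma}\label{lem.dense}
Let $B$ be as in \eqref{eq.defA}.
\begin{enumerate}
\item If $c\in\cS$, then $B+c\Lambda=\Lambda$ and $B\cap c\Lambda\neq0$.
\item If $0\ne a\in B$, then $a\in\cS$ and the map $B/aB\to\Lambda/a\Lambda$ is bijective.
\item An $\cS$-torsion $\Lambda$-module is torsion over $B$, and all of its $B$-submodules are $\Lambda$-submodules.
\item If a right ideal $\fa$ of $\Lambda$ meets $\cS$, then $(\fa\cap B)\Lambda=\fa$.
\item The centralizer of $B$ in $\Lambda$ is $\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $B$ contains the nonzero element $y_{b,c}$ of each coset $b+c\Lambda$.

(2) The element $a$ is invertible in $\cQ\subseteq\Lambda_\cS$, so $\bar a\ne0$. The map is surjective by (1). If $b=a\lambda$ with $b\in B$ and $\lambda\in\Lambda$, then $\lambda=a^{-1}b\in D\cap\Lambda=B$. So the map is injective.

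(3) Suppose $vc=0$ with $c\in\cS$. By (1), $v$ is killed by a nonzero element of $B$, and $v\Lambda=v(B+c\Lambda)=vB$.

(4) By (1), there is a nonzero $a\in\fa\cap B$. Then $\Lambda=B+a\Lambda$ by (2), so $\fa=(\fa\cap B)+a\Lambda$.

(5) Let $z\in\Lambda$ centralize $B$, and let $b\in\Lambda$ and $c\in\cS$. Write $v$ for the image of $1$ in $\Lambda/c\Lambda$. Choose $c'\in\cS$ which kills both $v$ and $vz$, and then choose $a\in B$ with $b-a\in c'\Lambda$. We obtain $v(zb-bz)=v(za-az)=0$, so $zb-bz\in c\Lambda$. Since $b$ and $c$ were arbitrary, Hypothesis~\ref{hyp}(4) gives $z\in\kk$.
\end{proof}

\begin{theorem}\label{thm.simple}
The rings $B$ and $A$ are simple right noetherian domains with center $\kk$. The sum in \eqref{eq.defA} is direct, so $A$ is $\ZZ$-graded with $A_i=Bt^i$.
\end{theorem}

\begin{proof}
Let $0\ne a\in B$. By Lemma~\ref{lem.dense}(2) and (3), the $B$-module $B/aB$ and the $\Lambda$-module $\Lambda/a\Lambda$ have the same lattice of submodules. Hence $B/aB$ is noetherian. It follows that every right ideal of $B$ is finitely generated.

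Let $J$ be a two-sided ideal of $B$ containing $a$. Under the same identification, $B/J$ is a quotient $\Lambda$-module of $\Lambda/a\Lambda$. It is annihilated by $a$, and hence by $\Lambda a\Lambda=\Lambda$. So $J=B$, and $B$ is simple.

To see that the sum is direct, let $\ep$ be a central variable. By Lemma~\ref{lem.lift}, there is a homomorphism $\varphi\colon\cQ\to\cQ[[\ep]]$ with $\varphi(t)=(1+\ep)t$ and $\varphi(y_{b,c})=y_{b,c}$. It fixes each $t^iy_{b,c}t^{-i}$, so it fixes $D$ pointwise. Suppose that $\sum_{i=0}^n b_it^i=0$ with $b_i\in B$. Applying $\varphi$ and taking the coefficient of $\ep^n$ gives $b_n=0$. By induction, all of the $b_i$ vanish.

Thus $A$ is the skew Laurent ring $B[t,t^{-1};\rho]$, where $\rho$ is conjugation by $t$, and so $A$ is right noetherian. Suppose that $\rho^n$ is conjugation by a unit $w$ of $B$. Then $w^{-1}t^n\in\kk$ by Lemma~\ref{lem.dense}(5), which forces $n=0$. A skew Laurent ring over a simple ring is simple when no nonzero power of the automorphism is inner \cite[Theorem 1.8.5]{MR}. Hence $A$ is simple. The statement about the centers follows from Lemma~\ref{lem.dense}(5).
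\end{proof}

\section{Laurent series in the Frobenius operator}
\label{sec.frob}

We now construct rings which satisfy Hypothesis~\ref{hyp}.

\subsection{The rings \texorpdfstring{$\Lambda_d$}{Lambda(d)}}
\label{sec.lambdad}

Fix $d\ge1$. Let $R=F[[x_1,\dots,x_d]]$, with maximal ideal $\fm$, and let $K$ be the perfect closure of its field of fractions. Inside $K((\tau))$, define
\[
\Lambda^+=R[[\tau]],\qquad \Lambda=\Lambda_d=\bigcup_{m\ge0}\Lambda^+\tau^{-m}.
\]
Since $\tau^{-1}\Lambda^+\tau\subseteq\Lambda^+$, the set $\Lambda$ is a ring. It is the right Ore localization of $\Lambda^+$ at the powers of $\tau$. It is a domain of cardinality $\fc$, and it contains $E$ because $F$ is perfect. Reducing coefficients modulo $\fm$ gives a homomorphism $\Lambda^+\to F[[\tau]]$. This extends to a homomorphism $\Lambda\to E$, $a\mapsto\bar a$, which is the identity on $E$. As before, $\cS=\{c\mid\bar c\ne0\}$.

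We will often multiply elements of $\Lambda$ on the right by a power of the unit $\tau$ in order to assume that they lie in $\Lambda^+$.

Let $S$ be either $R$ or $R[[T]]$, with maximal ideal $\fn$. Inside the perfect closure of $S$, put
\[
\fn_\perf=\{v\mid v^{q^m}\in\fn\text{ for some }m\ge0\}.
\]
This is a right $\Lambda^+$-module under the action
\[
v\cdot\sum_{n\ge0}\tau^n\gamma_n=\sum_{n\ge0}v^{q^n}\gamma_n,
\]
where the sum converges in any of the complete local rings $S^{1/q^m}$ containing $v$. Since $\tau$ acts bijectively, $\fn_\perf$ is a $\Lambda$-module. Observe that
\begin{equation}\label{eq.principal}
v\cdot\Lambda^+\subseteq vS\qquad\text{for all }v\in\fn.
\end{equation}
When $S=R$, we write $M_d=\fm_\perf$.

\begin{lemma}\label{lem.radical}
Let $v_1,\dots,v_r,w\in\fn$.
\begin{enumerate}
\item If $w\in\sum v_j\cdot\Lambda$, then $w$ lies in the radical of the ideal $\sum v_jS$. The converse holds when $S=R$.
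\item The module $M_d$ is faithful and $\cS$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w=\sum v_j\cdot b_j$, and choose $m$ with $b_j\tau^m\in\Lambda^+$ for all $j$. Then $w^{q^m}=\sum v_j\cdot(b_j\tau^m)$ lies in $\sum v_jS$ by \eqref{eq.principal}. Conversely, if $w^{q^m}=\sum v_j\gamma_j$ with $\gamma_j\in R$, then $w=\sum v_j\cdot(\gamma_j\tau^{-m})$.

(2) An element $v\in\fm$ is killed by $\tau-v^{q-1}\in\cS$, and every element of $M_d$ is moved into $\fm$ by a power of $\tau$. So $M_d$ is $\cS$-torsion. Suppose that $b=\sum_{n\ge n_0}\tau^n\gamma_n\in\Lambda^+$ annihilates $M_d$. For nonzero $v\in\fm$, dividing the equation $v\cdot b=0$ by $v^{q^{n_0}}$ gives $\gamma_{n_0}\in vR$. Since $v$ is arbitrary, $\gamma_{n_0}=0$. By induction, $b=0$.
\end{proof}

The finiteness properties of $\Lambda$ come from a form of Weierstrass division.

\begin{lemma}\label{lem.weierstrass}
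Let $c\in\cS\cap\Lambda^+$ and $N=\Lambda^+/c\Lambda^+$. Then $N$ is a finitely generated $R$-module, and for every $i$ there is an $m$ with $N\tau^m\subseteq N\fm^i$.
\end{lemma}

\begin{proof}
As a right $R$-module, $\Lambda^+$ is the direct product $\prod_{n\ge0}\tau^nR$. Since $\fm^i$ is finitely generated, $\Lambda^+\fm^i=\prod_{n\ge0}\tau^n\fm^i$. Hence $\Lambda^+$ is $\fm$-adically complete and separated, and $\Lambda^+/\Lambda^+\fm=F[[\tau]]$.

Write $\bar cF[[\tau]]=\tau^rF[[\tau]]$. The $R$-linear map
\[
\Lambda^+\oplus R^r\longrightarrow\Lambda^+,\qquad(b,\gamma_0,\dots,\gamma_{r-1})\longmapsto cb+\sum_{j<r}\tau^j\gamma_j,
\]
is surjective modulo $\fm$. By completeness it is surjective, so $N$ is finitely generated over $R$.

The module $N/N\fm=F[[\tau]]/\tau^rF[[\tau]]$ is killed by $\tau^r$, so $N\tau^r\subseteq N\fm$. The relation $\gamma\tau=\tau\gamma^q$ gives $(N\fm^i)\tau\subseteq N\fm^{qi}$, and the last statement follows.
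\end{proof}

\begin{proposition}\label{prop.lambdad}
The ring $\Lambda=\Lambda_d$ satisfies Hypothesis~\ref{hyp}. Moreover, we have $\Kdim\Lambda/c\Lambda\le d-1$ for all $c\in\cS$.
\end{proposition}

\begin{proof}
Let $c\in\cS\cap\Lambda^+$, and let $N$ be as in Lemma~\ref{lem.weierstrass}.

(1) Let $b\in\Lambda^+$. The $R$-submodule of $N$ generated by the images of $b,b\tau,b\tau^2,\dots$ is finitely generated. Hence there is a monic polynomial $f=\tau^s+\sum_{j<s}\tau^j\gamma_j$ with $bf\in c\Lambda^+$. Since $f\in\cS$, this is the right Ore condition.

(2) A right ideal $\fa$ of $\Lambda$ is generated by $\fa^+=\fa\cap\Lambda^+$. If $c\in\fa$, then $\fa^+/c\Lambda^+$ is an $R$-submodule of the noetherian $R$-module $N$. So $\Lambda/c\Lambda$ is noetherian.

(3) Taking $b=1$ in (1), we see that $\Lambda c\Lambda$ contains a monic polynomial $f$, say of degree $s$. Let $\theta\in F$ be transcendental over $\kk$. For any polynomial $g=\sum\tau^j\gamma_j$,
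\[
\theta g-g\theta^{q^i}=\sum_j\tau^j\gamma_j\bigl(\theta^{q^j}-\theta^{q^i}\bigr).
\]
Apply these operations to $f$ successively for $i=0,\dots,s-1$. The result is $\tau^s$ times a nonzero element of $F$, which is a unit of $\Lambda$.

(4) An element of $\bigcap_{c\in\cS}c\Lambda$ annihilates every $\cS$-torsion module, so it is zero by Lemma~\ref{lem.radical}(2). An element of $K((\tau))$ which commutes with $\theta$ lies in $K$. If it also commutes with $\tau$, then it lies in $\kk$.

It remains to bound the Krull dimension. Let $c\Lambda\subseteq\fa\subseteq\fb$ be right ideals, and suppose that the $R$-module $\fb^+/\fa^+$ vanishes after inverting each one of $x_1,\dots,x_d$. Then it is killed by a power of $\fm$. By the Artin--Rees lemma,
\[
(\fb^+/c\Lambda^+)\cap N\fm^i\subseteq\fa^+/c\Lambda^+\qquad\text{for }i\gg0.
\]
Lemma~\ref{lem.weierstrass} now gives $\fb^+\tau^m\subseteq\fa^+$ for some $m$, so $\fb=\fa$. We therefore have a strictly increasing map from the submodule lattice of $\Lambda/c\Lambda$ to the product of the submodule lattices of the $R[x_j^{-1}]$-modules $N[x_j^{-1}]$. Each ring $R[x_j^{-1}]$ has Krull dimension $d-1$, and the bound follows.
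\end{proof}

\subsection{Gluing the rings \texorpdfstring{$\Lambda_d$}{Lambda(d)}}

Let $\Lambda_\infty$ be the subring of $\prod_{d\ge1}\Lambda_d$ consisting of those sequences $a=(a_d)$ for which there is an $\bar a\in E$ with $\overline{a_d}=\bar a$ for all $d$ and $a_d=\bar a$ for all but finitely many $d$. This ring has cardinality $\fc$ and contains $E$ diagonally. Each projection $\Lambda_\infty\to\Lambda_d$ is surjective and is compatible with the maps to $E$.

\begin{proposition}\label{prop.lambdainf}
The ring $\Lambda_\infty$ satisfies Hypothesis~\ref{hyp}.
\end{proposition}

\begin{proof}
Let $c\in\Lambda_\infty$ with $\bar c\ne0$. Every $c_d$ is a nonzero element of a domain, so $c$ is regular. Suppose that $b\in\Lambda_\infty$ and that $b_d=c_da_d$ with $a_d\in\Lambda_d$ for all $d$. Then $\overline{a_d}=\bar c^{\,-1}\bar b$ for all $d$, and $a_d=\bar c^{\,-1}\bar b$ for almost all $d$. Hence $(a_d)\in\Lambda_\infty$. We obtain an embedding
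\begin{equation}\label{eq.embed}
\Lambda_\infty/c\Lambda_\infty\hookrightarrow\bigoplus_d\Lambda_d/c_d\Lambda_d.
\end{equation}
Only finitely many summands are nonzero, because $c_d\in E^\times$ for almost all $d$. This proves (2).

For the Ore condition, let $b\in\Lambda_\infty$. Choose $f_d\in\Lambda_d$ with $\overline{f_d}\ne0$ and $b_df_d\in c_d\Lambda_d$, taking $f_d=1$ whenever $c_d\in E$. After multiplying on the right by elements of $E^\times$, we may assume that $\overline{f_d}=1$ for all $d$. Then $f=(f_d)$ lies in $\cS$, and $bf\in c\Lambda_\infty$ by \eqref{eq.embed}.

If (3) failed for $c$, then some simple quotient of $\Lambda_\infty/c\Lambda_\infty$ would be annihilated by $c$. By \eqref{eq.embed}, this would be a simple $\Lambda_d$-module for some $d$, contradicting $\Lambda_dc_d\Lambda_d=\Lambda_d$. Finally, (4) follows by projecting to each $\Lambda_d$.
\end{proof}

\section{Numbers of generators and stable range}
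\label{sec.gen}

We first prove lower bounds over $\Lambda=\Lambda_d$, with the notation of Section~\ref{sec.lambdad}, and then transfer them to the simple rings of Section~\ref{sec.simple}.

\subsection{Applications of the height theorem}

Consider the right ideal
\[
\fa_d=(\tau-x_1^{q-1})\Lambda+x_2\Lambda+\dots+x_d\Lambda .
\]
Its first generator lies in $\cS$.

\begin{proposition}\label{prop.generators}
Over $\Lambda_d$, we have $\mu(M_d)=d$ and $\mu(\fa_d)=d$.
\end{proposition}

\begin{proof}
Generators of $M_d$ may be taken in $\fm$. By Lemma~\ref{lem.radical}(1), elements $v_1,\dots,v_r\in\fm$ generate $M_d$ if and only if the ideal $\sum v_jR$ has radical $\fm$. The least such $r$ is $d$, by Krull's height theorem.

Suppose that $f_1,\dots,f_r$ generate $\fa_d$. We may assume that $f_j\in\Lambda^+$. Let $S=R[[T]]$. The submodule $T\cdot\fa_d$ of $\fn_\perf$ is generated by the elements $T\cdot f_j\in\fn$. It is also generated by
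\[
T^q-x_1^{q-1}T,\quad x_2T,\quad\dots,\quad x_dT.
\]
By Lemma~\ref{lem.radical}(1), these two lists generate ideals of $S$ with the same radical $J$.

The prime $\fp=(T-x_1,x_2,\dots,x_d)$ has height $d$ and contains $J$. It contains neither $T$ nor $x_1$. Let $\fp'$ be a prime with $J\subseteq\fp'\subseteq\fp$. Then $\fp'$ contains $x_2,\dots,x_d$. It also contains a factor of $T^q-x_1^{q-1}T=\prod_{\zeta\in\kk}(T-\zeta x_1)$, and the only such factor lying in $\fp$ is $T-x_1$. Hence $\fp'=\fp$. So $\fp$ is minimal over an ideal with $r$ generators, and the height theorem gives $r\ge d$.
\end{proof}

\subsection{A generating set which cannot be shortened}

For the stable range we use the converse of Suslin's theorem on completing unimodular rows.

\begin{theorem}[Suslin \cite{Suslin}; Mohan Kumar and Nori, see \cite{Swan}]\label{thm.suslin}
Let
\[
\cO=F[U_0,\dots,U_r,V_0,\dots,V_r]\Big/\Bigl(\sum_{i=0}^rU_iV_i-1\Bigr),
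\]
and let $n_0,\dots,n_r\ge1$. If the kernel of $(U_0^{n_0},\dots,U_r^{n_r})\colon\cO^{r+1}\to\cO$ is free, then $r!$ divides $n_0\cdots n_r$.
\end{theorem}

We also need a standard consequence of the theorems of Horrocks and Quillen.

\begin{lemma}\label{lem.horrocks}
Let $P$ be a finitely generated projective $\cO$-module. If $P\otimes_\cO\cO((\ep))$ is free, then $P$ is free.
\end{lemma}

\begin{proof}
By \cite{BeL}, we can glue $P\otimes_\cO\cO[[\ep]]$ to a trivial bundle on $\Spec\cO[\ep^{-1}]$ to obtain a vector bundle on $\mathbb{P}^1_\cO$. Its fiber at $\ep=0$ is $P$, and its fiber at $\ep=1$ is free. A projective $\cO[\ep]$-module which extends to a vector bundle on $\mathbb{P}^1_\cO$ is extended from $\cO$ \cite{Quillen}. Hence these two fibers are isomorphic.
\end{proof}

\begin{proposition}\label{prop.stable}
Let $r\ge3$ and $d\ge2r+2$. There is a cyclic submodule $C\subseteq M_d$, with generators $g_0,\dots,g_r$, such that for all $b_1,\dots,b_r\in\Lambda$ the elements $g_i+g_0\cdot b_i$, $1\le i\le r$, fail to generate $C$.
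\end{proposition}

\begin{proof}
Rename $2r+2$ of the variables of $R$ as $u_0,\dots,u_r,v_0,\dots,v_r$. Put
\[
z=\sum_{i=0}^r u_iv_i,\qquad C=z\cdot\Lambda,\qquad g_i=zu_i\in C.
\]
Since $\sum g_iv_i=z^2$, Lemma~\ref{lem.radical}(1) shows that the $g_i$ generate $C$.

Suppose that the elements $g_i+g_0\cdot b_i$ generate $C$. Choose $m$ with $b_i\tau^m\in\Lambda^+$ for all $i$, and put $n=q^m$. By \eqref{eq.principal}, there are $h_i\in R$ with
\[
(g_i+g_0\cdot b_i)\cdot\tau^m=g_i^n+g_0h_i\qquad(1\le i\le r).
\]
These $r$ elements still generate $C$, so by Lemma~\ref{lem.radical}(1) they generate the unit ideal of $R[z^{-1}]$. Therefore elementary operations over $R[z^{-1}]$ carry the row $(g_0,g_1^n,\dots,g_r^n)$ to $(1,0,\dots,0)$. In particular, the kernel of this row is free.

Define $R\to\cO[[\ep]]$ by $u_i\mapsto\ep U_i$ and $v_i\mapsto\ep V_i$, sending any remaining variables to $0$. Since $z\mapsto\ep^2$, this extends to a homomorphism $R[z^{-1}]\to\cO((\ep))$. Up to multiplying its entries by powers of $\ep$, our row becomes $(U_0,U_1^n,\dots,U_r^n)$. The kernel of the latter is therefore free over $\cO((\ep))$, and hence over $\cO$ by Lemma~\ref{lem.horrocks}. By Theorem~\ref{thm.suslin}, $r!$ divides $q^{mr}$. This is impossible, because $6$ divides $r!$ and $q$ is a prime power.
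\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm.finite}
Let $d\ge1$, and let $B$ be the ring obtained from $\Lambda_d$ in \eqref{eq.defA}. Then $B$ is a simple right noetherian domain with center $\kk$ and $\Kdim B=d$. Moreover:
\begin{enumerate}
\item the right ideal $I=\fa_d\cap B$ has $\mu(I)\ge d$;
\item $M_d$ is a torsion $B$-module with $\Kdim M_d=d-1$ and $\mu(M_d)=d$;
\item $\sr(B)\ge\lfloor d/2\rfloor$ if $d\ge8$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop.lambdad} and Theorem~\ref{thm.simple}, $B$ is a simple right noetherian domain with center $\kk$.

By Lemma~\ref{lem.dense}(4), any set which generates $I$ over $B$ also generates $\fa_d$ over $\Lambda_d$. So (1) follows from Proposition~\ref{prop.generators}.

By Lemmas~\ref{lem.radical}(2) and~\ref{lem.dense}(3), $M_d$ is a torsion $B$-module which has the same submodules over $B$ as over $\Lambda_d$. Hence $\mu(M_d)=d$ over $B$. Lemma~\ref{lem.dense} and Proposition~\ref{prop.lambdad} give $\Kdim B/aB\le d-1$ for all nonzero $a\in B$. Thus $\Kdim M_d<\Kdim B\le d$ by \eqref{eq.kdim}. Stafford's bound $\mu(M_d)\le\Kdim M_d+1$ now forces $\Kdim M_d=d-1$ and $\Kdim B=d$.

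For (3), put $r=\lfloor d/2\rfloor-1$. The module $C$ of Proposition~\ref{prop.stable} is cyclic over $B$, and $g_0,\dots,g_r$ generate it over $B$. By Lemma~\ref{lem.sr}, $\sr(B)>r$.
\end{proof}

\begin{theorem}\label{thm.unbounded}
Let $A$ be the ring obtained from $\Lambda_\infty$ in \eqref{eq.defA}. Then $A$ is a simple right noetherian $\ZZ$-graded domain with center $\kk$, and $A_i\ne0$ for all $i$. Moreover:
\begin{enumerate}
\item for every $d$, there is a graded right ideal $I$ of $A$ with $\mu(I)\ge d$;
\item for every $d\ge1$, $M_d$ is a torsion $A$-module with $\mu(M_d)=d$;
\item $\sr(A)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop.lambdainf} and Theorem~\ref{thm.simple}. Write $B=A_0$.

Let $\fa$ be the preimage of $\fa_d$ under the surjection $\Lambda_\infty\to\Lambda_d$, and let $I=(\fa\cap B)A$. This is a graded right ideal. Since $\fa$ meets $\cS$, Lemma~\ref{lem.dense}(4) gives $I\Lambda_\infty=\fa$. Hence the image in $\Lambda_d$ of any generating set of $I$ generates $\fa_d$, and (1) follows from Proposition~\ref{prop.generators}.

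Through the same surjection, $M_d$ is an $\cS$-torsion $\Lambda_\infty$-module. By Lemma~\ref{lem.dense}(3), it is torsion over $A$, and it has the same submodules over $B$, over $A$ and over $\Lambda_d$. So (2) follows from Proposition~\ref{prop.generators}. Taking $d=2r+2$, Proposition~\ref{prop.stable} and Lemma~\ref{lem.sr} give $\sr(A)>r$ for every $r\ge3$.
\end{proof}

\begin{remark}
The same proof applies to the graded ring $A=B[t,t^{-1};\rho]$ obtained from $\Lambda_d$. This ring has Krull dimension at most $d+1$ by \cite[6.5.4]{MR}, and it has a graded right ideal needing at least $d$ generators. So there are also $\ZZ$-graded examples of finite Krull dimension.
\end{remark}

\begin{remark}\label{rem.left}
For $d\ge2$, the set $\cS\subset\Lambda_d$ is not left Ore, so the argument of Section~\ref{sec.simple} cannot be repeated on the left. Indeed, suppose that $cx_2=b(\tau-x_1)$ with $c=\sum\tau^nc_n$ and $b=\sum\tau^nb_n$. All of the coefficients lie in some ring $R'=R^{1/q^m}$, and $c_nx_2=b_{n-1}^q-b_nx_1$. By induction on $n$, every $b_n$ lies in $x_2R'$. It follows that every $c_n$ lies in $x_1R'+x_2R'$, and so $c\notin\cS$.
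\end{remark}

\end{document}
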